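\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\numberwithin{equation}{section}

\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof for $\Theta_3$-closed matroids]{A short proof of Crenshaw and Oxley's theorem on $\Theta_3$-closed binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Crenshaw and Oxley proved that the binary matroids in which every theta-graph is complete are those generated, under direct sums and parallel connections, by circuits, cycle matroids of complete graphs, and projective geometries. We give a short proof that needs only linear algebra over $GF(2)$ and elementary matroid theory. The decomposition is read off from a single maximal flat of one of the three generating types.
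\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A graph is \emph{$\Theta_3$-closed} if no two non-adjacent vertices are the ends of three internally disjoint paths. These graphs were described by Jamison and Mulder~\cite{JM}.

\begin{theorem}
\label{graphs}
The connected $\Theta_3$-closed graphs are precisely the graphs obtainable from cycles and complete graphs by repeatedly gluing two graphs along a vertex or an edge.
\end{theorem}

Crenshaw and Oxley~\cite{CO} extended this description to binary matroids. Every matroid in this paper is binary, and undefined terms are as in~\cite{oxley}. We abbreviate $PG(r-1,2)$ to $P_r$. A \emph{theta-graph} of a matroid $M$ is a restriction that arises from $U_{1,3}$ by repeated series extension; we identify it with its ground set, and call its three series classes its \emph{arcs}. An element $e$ of $M$ \emph{completes} the theta-graph if each arc either equals $\{e\}$ or forms a circuit with $e$. We call $M$ \emph{$\Theta_3$-closed} if each of its theta-graphs is completed by some element. Our purpose is to give a short proof of the main result of~\cite{CO}.

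\begin{theorem}
\label{main}
The $\Theta_3$-closed binary matroids are precisely the matroids obtainable from circuits, cycle matroids of complete graphs, and binary projective geometries by repeatedly taking direct sums and parallel connections.
\end{theorem}

The only earlier proof that we know of is the original one, which first settles the $3$-connected case. That step uses Theorem~\ref{graphs}, Tutte's excluded minors for graphic matroids~\cite{tuttegraphs}, Seymour's Splitter Theorem~\cite{seymour}, a result of McNulty and Wu on connected hyperplanes~\cite{MW}, and separate computations for $F_7^*$, $M^*(K_{3,3})$, and $M^*(K_5)$. The general case is then deduced from the tree decomposition of Cunningham and Edmonds~\cite{CE}.

The proof below uses none of these results and makes no reduction to $3$-connected matroids. We choose a maximal flat $F$ that is a circuit, the cycle matroid of a complete graph, or a projective geometry. Each component of $M/F$ is then attached to $F$ in at most one element, since otherwise $F$ could be enlarged.

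Studying a flat through the components of its contraction is in the tradition of Tutte's theory of bridges~\cite{tuttelectures}. A closely related result, on how such components attach to a modular flat, is given by Geelen, Gerards, and Whittle~\cite[Lemma~6.2]{GGW}. From~\cite{CO} we borrow the device of forcing a point into the matroid by finding three non-coplanar lines through it.

Section~\ref{prelims} restates the definitions in terms of vectors, proves the easier half of Theorem~\ref{main}, and gives a lemma about cycle spaces. Section~\ref{flats} shows how to enlarge $F$, and Section~\ref{proof} finishes the proof.

\section{Preliminaries}
\label{prelims}

Fix a representation of $M$ over $GF(2)$. When $M$ is simple, we identify its elements with their vectors. For $X\subseteq E(M)$, let $\spn X$ be the span of the vectors representing $X$, and let $\sigma(X)$, the \emph{sum} of $X$, be their sum. A \emph{cycle} is a set with sum zero or, equivalently, a disjoint union of circuits. The cycles contained in $X$ form a vector space under symmetric difference, whose dimension is the \emph{nullity} $|X|-r(X)$ of $X$. The map $\sigma$ is linear with respect to symmetric difference. For $F\subseteq E(M)$, a subset $X$ of $E(M)-F$ is a cycle of $M/F$ if and only if $\sigma(X)\in\spn F$. Sums are always taken in the representation of $M$, even for sets that we regard as lying in $M/F$.

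Three disjoint non-empty sets are the arcs of a theta-graph exactly when their three pairwise unions are cycles and there is no other non-empty cycle in their union. This gives the first part of the next lemma, which we use without further reference.

\begin{lemma}
\label{vectors}
Three disjoint non-empty subsets of $E(M)$ are the arcs of a theta-graph if and only if they have a common sum $v$ and their union has nullity at most two. In that case $v\neq0$, and an element $e$ completes the theta-graph if and only if $\sigma(e)=v$.
\end{lemma}

\begin{proof}
For the second part, note that each arc $A$ is independent, so $v\ne0$. If $e$ completes the theta-graph, then $\sigma(e)=\sigma(A)=v$. Suppose that $\sigma(e)=v$. If $e\in A$, then $A-e$ is an independent cycle, so $A=\{e\}$. If $e\notin A$, then $A\cup e$ is a cycle all of whose circuits contain $e$, so it is a circuit.
\end{proof}

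It follows that a $\Theta_3$-closed matroid remains so when we restrict it to a flat or to a component, or delete one of two parallel elements.

We recall the standard description of parallel connection; see~\cite[Section~7.1]{oxley}. Let $M_1$ and $M_2$ have ground sets $E_1$ and $E_2$ with $E_1\cap E_2=\{p\}$. If $p$ is a loop of neither matroid, then $P(M_1,M_2)$ is obtained by representing $M_1$ and $M_2$ in a common space so that $\spn{E_1}\cap\spn{E_2}=\spn p$. If $p$ is a loop of $M_1$, say, then $P(M_1,M_2)=M_1\oplus(M_2/p)$. The next result is one half of Theorem~\ref{main}; compare~\cite[Propositions~2.1 and~2.5]{CO}.

\begin{proposition}
\label{easy}
Circuits, cycle matroids of complete graphs, and projective geometries are $\Theta_3$-closed. So are direct sums and parallel connections of $\Theta_3$-closed matroids.
\end{proposition}

\begin{proof}
A circuit has no theta-graph, and a projective geometry contains every non-zero vector in its span. The arcs of a theta-graph of $M(K_n)$ are three paths with the same two ends, and the edge joining these ends completes it. The assertion about direct sums holds because theta-graphs are connected.

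Let $M_1$ and $M_2$ be $\Theta_3$-closed, and first suppose that $p$ is a loop of neither. Let $T$ be a theta-graph of $P(M_1,M_2)$ with arcs $A_1,A_2,A_3$. Partition $T$ into sets $T_1\subseteq E_1$ and $T_2\subseteq E_2$, both of which we may assume are non-empty. For each cycle $Z\subseteq T$,
\[
\sigma(Z\cap T_1)=\sigma(Z\cap T_2)\in\spn p.
\]
This defines a linear map from a $2$-dimensional space to a $1$-dimensional one, so some circuit of $T$ is mapped to zero. That circuit meets each $T_i$ in a cycle, so it lies in one of them. Thus we may assume that $A_1\cup A_2\subseteq T_1$. Then $T_2\subseteq A_3$, so $\sigma(T_2)\neq0$, and taking $Z=A_1\cup A_3$ gives $\sigma(T_2)=\sigma(p)$.

If $p\in T_1$, then the cycle $T_2\cup p$ is a union of two arcs, so $\{p\}$ is an arc and $p$ completes $T$. If $p\notin T_1$, then replacing $p$ by $T_2$ maps the cycles in $T_1\cup p$ injectively to cycles in $T$. Hence $A_1$, $A_2$, and $(A_3-T_2)\cup p$ are the arcs of a theta-graph of $M_1$, and an element that completes it also completes $T$.

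For the case in which $p$ is a loop of $M_1$, it suffices to show that $M_2/p$ is $\Theta_3$-closed. This is clear if $p$ is a loop of $M_2$, so assume it is not. Let $T$ be a theta-graph of $M_2/p$ with arcs $A_1,A_2,A_3$. In $M_2$, the sums of the arcs agree modulo $\spn p$, so we may assume that $A_1$, $A_2$, and one of $A_3$ and $A_3\cup p$ have the same sum. As $T\cup p$ has nullity two in $M_2$, these sets are the arcs of a theta-graph of $M_2$. An element completing it is not $p$, since $\sigma(A_1)\notin\spn p$, and so it completes $T$ in $M_2/p$.
\end{proof}

The last lemma of this section is an ear-decomposition argument of a familiar kind. It is an elementary relative of Tutte's path theorem~\cite{tuttehomotopy} (see also~\cite[Theorem~1.8]{BJL}).

\begin{lemma}
\label{ears}
Let $C$ be a circuit of a connected matroid $N$. Then $C$ and the circuits of the theta-graphs containing $C$ together span the space of cycles of $N$.
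\end{lemma}

\begin{proof}
We first show the following.

\begin{sublemma}
\label{split}
If circuits $D$ and $D'$ of $N$ meet, then $D'-D$ is a disjoint union of sets $A$ for each of which $D\cup A$ is a theta-graph with $A$ as an arc.
\end{sublemma}

The set $D'-D$ is a cycle of $N/D$, so it is a disjoint union of circuits $A$ of $N/D$. Each such $A$ is a proper subset of $D'$, so its sum in $N$ is a non-zero vector of $\spn D$. This vector is the sum of a non-empty proper subset $X$ of $D$, and hence also of $D-X$. Since $D\cup A$ has nullity two, \ref{split} holds.

Let $U$ be the span of the circuits named in the lemma, and let $D$ be any circuit of $N$. Suppose that $D$ meets $C$, and partition $D-C$ using~\ref{split}. For each part $A$, add to $D$ a circuit of $C\cup A$ that contains $A$. The result is a cycle contained in $C$, so $D\in U$. Now suppose that $D$ avoids $C$. As $N$ is connected, some circuit $D'$ meets both $C$ and $D$. By~\ref{split}, there is a theta-graph $D\cup A$ whose arc $A$ meets $C$. Its two circuits containing $A$ are in $U$ by the first case, and their symmetric difference is $D$.
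\end{proof}

\section{The Basic Flats of $\Theta_3$-closed Matroids}
\label{flats}

Throughout this section, $M$ is simple and $\Theta_3$-closed. Call a flat $F$ of $M$ \emph{basic} if $F$ is a circuit, or $M|F\cong M(K_n)$ for some $n\geq4$, or $M|F\cong P_r$ for some $r\geq3$. In the last case, $F=\spn F-\{0\}$. In the second case, because binary representations are unique, we may identify $\spn F$ with the set of even-weight vectors of $GF(2)^n$, and $F$ with the set of vectors of weight two. Here the \emph{weight} of a vector is the size of its support.

\begin{lemma}
\label{attach}
If $F$ is a basic flat of $M$ and $C$ is a circuit of $M/F$, then $\sigma(C)\in F\cup\{0\}$.
\end{lemma}

\begin{proof}
Let $v=\sigma(C)$, so $v\in\spn F$. Suppose that $v\notin F\cup\{0\}$. Then $M|F$ is not a projective geometry. We claim that some circuit $D\subseteq F$ can be partitioned into sets $A_1$ and $A_2$ that both have sum $v$. If $F$ is a circuit, take $D=F$ and let $A_1$ be any subset with sum $v$. If $M|F\cong M(K_n)$, then the support of $v$ is an even set of at least four vertices. Take for $D$ a polygon of $K_n$ with this vertex set, and put its edges alternately into $A_1$ and $A_2$.

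Removing one element of $D$ and one of $C$ from $D\cup C$ leaves an independent set. Hence $A_1$, $A_2$, and $C$ are the arcs of a theta-graph, so $v\in E(M)$. As $F$ is a flat, $v\in F$, a contradiction.
\end{proof}

\begin{proposition}
\label{grow}
Let $F$ be a maximal basic flat of $M$. Then every theta-graph of $M/F$ has a circuit $C$ with $\sigma(C)=0$.
\end{proposition}

\begin{proof}
Suppose that $T$ is a theta-graph of $M/F$ with no such circuit. Every cycle of $M$ contained in $T$ is a cycle of $M/F$, so $T$ is independent in $M$. Let $A_1,A_2,A_3$ be the arcs of $T$, and let $a_i=\sigma(A_i)$. By Lemma~\ref{attach}, $F$ contains the triangle
\[
L=\{a_1+a_2,\ a_1+a_3,\ a_2+a_3\}.
\]
Thus $a_1,a_2,a_3$ are distinct members of a single coset $Q$ of $\spn F$. Moreover, $Q\neq\spn F$ since $A_1$ is independent in $M/F$. Let $S=Q\cap E(M)$. As $\spn F\cup Q$ is a subspace, $F\cup S$ is a flat of $M$.

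The disjoint sets $A_1$, $A_2\cup\{a_1+a_2\}$, and $A_3\cup\{a_1+a_3\}$ all have sum $a_1$, and their union has nullity at most two because $T$ is independent. Hence $a_1\in S$ and, by symmetry, $a_2,a_3\in S$. We shall contradict the maximality of $F$ by showing that $F\cup S$ is basic. The following step, and its application to projective geometries, are adapted from~\cite[Lemma~3.3]{CO}.

\begin{sublemma}
\label{lines}
Let $x,y,z$ be distinct elements of $S$, and let $w\in Q-\{x+y+z\}$. If $w+x$, $w+y$, and $w+z$ are in $F$, then $w\in S$.
\end{sublemma}

The vectors $w,x,y,z$ are distinct and have non-zero sum, while an odd number of vectors of $Q$ never sum to zero. Hence $w,x,y,z$ are independent. The disjoint pairs $\{x,w+x\}$, $\{y,w+y\}$, and $\{z,w+z\}$ therefore have a union of rank four. Each has sum $w$, so \ref{lines} holds.

If $F$ is a circuit, then $F=L$. Thus $F\cup S$ consists of six or seven points of a projective plane, and $M|(F\cup S)$ is isomorphic to $M(K_4)$ or $P_3$.

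Next suppose that $M|F\cong P_r$ with $r\geq3$, and let $q=a_1+a_2+a_3$. The sum of any two distinct vectors of $Q$ is in $F$, so $Q-\{q\}\subseteq S$ by~\ref{lines}. As $|Q|\geq8$, there is an element $b$ in $S-\{a_1,a_2,a_3,q\}$. Applying~\ref{lines} to $a_1,a_2,b$ gives $q\in S$. Thus $S=Q$ and $M|(F\cup S)\cong P_{r+1}$.

Finally, suppose that $M|F\cong M(K_n)$ with $n\geq4$. Write $f_{ij}$ for the element of $F$ corresponding to the edge $ij$. Since $L$ is a triangle, we can label the vertices so that $f_{12}=a_1+a_2$ and $f_{13}=a_1+a_3$. For $4\leq k\leq n$, let $a_k=a_1+f_{1k}$. Then $f_{ij}=a_i+a_j$ for all distinct $i$ and $j$. The vectors $a_1,a_2,\dots,a_n$ span the $n$-dimensional space $\spn F\cup Q$, so they form a basis of it. In this basis, $F$ consists of the vectors of weight two, and $Q$ of those of odd weight. By~\ref{lines}, applied to $a_1,a_2,a_3$, every $a_k$ is in $S$.

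If some $s$ in $S$ has weight at least three, then, as $n\geq4$, there is a $k$ for which $s+a_k$ has weight at least four. But $\{s,a_k\}$ is a circuit of $M/F$, so this contradicts Lemma~\ref{attach}. Hence $F\cup S$ consists of the vectors of weight one or two, and $M|(F\cup S)\cong M(K_{n+1})$.
\end{proof}

\section{The Main Result}
\label{proof}

It remains to apply Lemma~\ref{ears} to a component of $M/F$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{easy}, we need only show that every $\Theta_3$-closed matroid $M$ can be constructed as stated. Let $E=E(M)$. We use induction on $|E|$. If $|E|\leq1$, then $M$ is $M(K_1)$, $M(K_2)$, or a one-element circuit. Thus we may assume that $|E|\geq2$ and, by induction, that $M$ is connected. If $e$ and $f$ are parallel, then $M$ is the parallel connection of $M\del e$ and the circuit $\{e,f\}$. Hence we may also assume that $M$ is simple.

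A smallest circuit $D$ of $M$ is a flat. Indeed, if $e\in E-D$ and $e=\sigma(X)$ for some $X\subseteq D$, then $e=\sigma(D-X)$, so $|D-X|\geq2$ and $X\cup e$ is a non-empty cycle smaller than $D$. Therefore $M$ has a basic flat. Choose a maximal one, $F$. We may assume that $F\neq E$. Let $N$ be a component of $M/F$, let $B=E(N)$, and let
\[
W=\spn B\cap\spn{E-B}.
\]
As $M$ is connected, $W\neq\{0\}$.

Every vector $v$ of $W$ is the sum of a cycle of $N$. To see this, write $v=\sigma(X)=\sigma(Y)$ with $X\subseteq B$ and $Y\subseteq E-B$. Then $X\cup(Y-F)$ is a cycle of $M/F$, so its intersection $X$ with the component $N$ is a cycle of $N$.

In particular, $N$ has a circuit $C$ whose sum $p$ is non-zero. By Lemma~\ref{attach}, $p\in F$. By Proposition~\ref{grow}, each theta-graph of $N$ containing $C$ has a circuit with sum zero, so its three circuits have sums $p$, $0$, and $p$. Lemma~\ref{ears} and the linearity of $\sigma$ now show that every cycle of $N$ has sum $0$ or $p$. Hence $W=\{0,p\}$.

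It follows that $B\cup p$ and $E-B$ are flats of $M$, and that $M$ is the parallel connection of its restrictions to them. Both flats are proper, since $|F|\geq3$ and $B\neq\emptyset$. Both restrictions are $\Theta_3$-closed, so the theorem follows by induction.
\end{proof}

\end{document}
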